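# A short proof of Castelnuovo's theorem on linear systems of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelnuovo stated, and Castorena and Ciliberto proved, a structure theorem for linear systems on rational surfaces whose dimension is large compared with their genus. We derive it from one quadratic identity, applied to a ruling of minimal degree. The proof uses only textbook surface theory and needs fewer hypotheses. It also corrects a multiplicity bound that is false in one case. The same identity shows that curves of genus $g$ moving in a linear system have at most $2g+1$ moduli for $g\ge10$. The previous range was $g\ge22$.

## 1. Introduction

Surfaces are smooth and projective over $\mathbb C$. Throughout, $D$ is a smooth irreducible curve of genus $g$ on a surface $X$, $K$ is the canonical class of $X$, and $r=\dim|D|$. A curve on the Hirzebruch surface $\mathbb F_a$ is *$m$-secant* if its intersection number with a fibre is $m$. Base points include infinitely near ones.

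### Previous results

Castelnuovo and Enriques proved that $r\le 3g+5$ when $X$ is rational and $g\ge2$; see [H] and [CR] for modern treatments. Castelnuovo also stated a finer theorem, with a sketch of proof. The only full treatment I know is that of Castorena and Ciliberto [CC, Theorem 1.3], who also point to a related result of Reid [R].

They assume that $X$ is rational, that $g\ge2$, that $|D|$ is not composed with an involution, and that the pair is *minimal*, meaning that no $(-1)$-curve $C$ has $D\cdot C=0$. Their numerical hypothesis is
$$r\ge \frac{(\mu+2)g+\epsilon_\mu}{\mu}+2\mu+3,$$
where $\epsilon_\mu=1$ for odd $\mu$ and $\epsilon_\mu=2$ for even $\mu$. They conclude that $|D|$ is the proper transform of one of the following:

- a system of plane curves of degree at most $2\mu+1$, under a birational morphism;
- a system of $m$-secant curves on some $\mathbb F_a$ with $m\le\mu$, under a birational map.

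In both cases the base points are asserted to have multiplicity at most $\lceil\mu/2\rceil-1$.

Their proof is an induction that passes from $|D|$ to $|K+D|$ and from $\mu$ to $\mu-2$. It uses the Castelnuovo–Enriques classification, the nefness of $K+D$, an inequality of Castelnuovo involving the genus of the adjoint curves, two applications of Reider's theorem, and an analysis of involutions.

### What is new

We give a direct proof of the following statement, using none of those tools.

**Theorem 1.** *Let $X$ be rational, let $\mu\ge1$ be an integer, and suppose that*
$$r>\frac{(\mu+2)g}{\mu}+2\mu+3. \tag{1}$$
*Then there is a birational morphism $X\to Y$ under which $|D|$ is the proper transform of a linear system of one of the following kinds.*

*(i) $Y=\mathbb P^2$, the curves have degree at most $2\mu+1$, and the base points have multiplicity at most $\lceil\mu/2\rceil-1$.*

*(ii) $Y=\mathbb F_a$, the curves are $m$-secant with $m\le\mu$, and the base points have multiplicity at most $\lfloor m/2\rfloor$.*

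The numerical hypothesis of [CC] implies (1). The assumptions on minimality, involutions and the genus are dropped, and the map in (ii) is now a morphism. The case $\mu=1$ gives the bound $r\le3g+5$ above.

**A necessary correction.** We have $\lfloor m/2\rfloor\le\lceil\mu/2\rceil-1$ unless $m=\mu$ is even. Outside that case, Theorem 1 contains the whole statement of [CC]. In that case the bound $\lceil\mu/2\rceil-1$ is false. Section 3 gives a counterexample for every even $\mu$, which shows that our bound $\mu/2$ is the best possible.

We also reprove the main application in [CC]. Let $\nu=\nu(X,D)$ be the dimension of the image of the moduli map $|D|\dashrightarrow\mathcal M_g$.

**Theorem 2.** *Let $X$ be any surface and let $g\ge10$.*

*(a) We have $\nu\le2g+1$.*

*(b) If $g\ge13$ and $\nu=2g+1$, then a birational morphism from $X$ to $\mathbb F_0$ or $\mathbb F_1$ maps $D$ isomorphically onto a $3$-secant curve. The image of the moduli map is then dense in the trigonal locus.*

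*(c) Conversely, a smooth irreducible $3$-secant curve of genus $g$ on $\mathbb F_0$ or $\mathbb F_1$ has $\nu=2g+1$. Such curves exist for every $g\ge10$.*

For $g\ge22$ this is [CC, Theorem 2.1], except that the morphism in (b) is there asserted to be an isomorphism for minimal pairs. That assertion overlooks simple base points; see the remark at the end of Section 4.

**Sources of the method.** The ruled model in Lemma 3 is essentially Iitaka's $\sharp$-minimal model [I]; see also [CaC]. We construct it from scratch. The use of ruled models with small multiplicities to bound $D^2$ goes back at least to Hartshorne [H]. The new point is that the identity (4) below, evaluated at two values of $t$, gives all of Castelnuovo's theorem.

## 2. Proof of Theorem 1

Besides Riemann–Roch, the genus formula and the basic properties of blow-ups, we use two standard facts [B, Chapters III and V]. A *ruling* means a morphism to $\mathbb P^1$ with general fibre $\mathbb P^1$.

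- Every rational surface other than $\mathbb P^2$ has a ruling.
- A ruling with no reducible fibre is a projection $\mathbb F_a\to\mathbb P^1$.

### 2.1. A linear function

Suppose that $r>g$, with $X$ arbitrary. Put $e=-K\cdot D$, so that $D^2=2g-2+e$.

Since $h^0(\mathcal O_D(D))\ge r>g$, the line bundle $\mathcal O_D(D)$ is nonspecial. Riemann–Roch on $D$ gives
$$r\le D^2-g+1=g-1+e. \tag{2}$$
Hence $D^2\ge2g$, the curve $D$ is nef, and $e>0$. In particular, the function
$$L(t)=D\cdot(D+tK)=2g-2-(t-1)e \tag{3}$$
is strictly decreasing.

If $X$ is rational, then $H^1(\mathcal O_X)=0$, so every section of $\mathcal O_D(D)$ lifts to $X$. In that case (2) is an equality, and $|D|$ is base point free because $D^2\ge2g$.

### 2.2. A ruling of minimal degree

Now let $X$ be rational and $r>g$. Consider a birational morphism $X\to\mathbb F_a$ that blows up points $p_1,\dots,p_N$ in turn. Let $E_i$ be the total transform on $X$ of the exceptional curve over $p_i$. Let $F$ and $E_0$ be the pullbacks of a fibre and of a section of self-intersection $-a$.

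Put $S=E_0+\frac a2F$. Then
$$S^2=F^2=0,\qquad S\cdot F=1,\qquad K=-2S-2F+\sum_{i=1}^N E_i .$$
Define the nonnegative numbers
$$m=D\cdot F,\qquad k_i=D\cdot E_i\quad(0\le i\le N),\qquad b=D\cdot S=k_0+\frac{am}2,$$
and put $k=\max(0,k_1,\dots,k_N)$.

Since $|D|$ is base point free, it is the proper transform of its image on $\mathbb F_a$. That image has multiplicity $k_i$ at $p_i$ and no other base points.

Numerically, $D=mS+bF-\sum_{i\ge1} k_iE_i$. Expanding $D\cdot(D+tK)$ gives
$$\boxed{\,L(t)+2t^2=2(m-t)(b-t)+\sum_{i=1}^N k_i(t-k_i).\,} \tag{4}$$

When $a=1$, we can also contract the negative section to a point $p_0\in\mathbb P^2$. This gives a *plane model* of $|D|$, of degree $m+k_0$ and with multiplicities $k_0,k_1,\dots,k_N$.

**Lemma 3.** *If $X\not\cong\mathbb P^2$, the morphism $X\to\mathbb F_a$ can be chosen so that:*

*(A) $2k\le m$;*

*(B) either $b\ge m$, or $a=1$ and $k\le k_0$;*

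*(C) $L(k)\ge0$.*

*Proof.* Choose a ruling of $X$ for which $m=D\cdot F$ is as small as possible.

(A) Every component $C$ of a reducible fibre has $C^2<0$. By the genus formula $K\cdot C\ge-1$, with equality only for $(-1)$-curves. Since $K\cdot F=-2$, the fibre contains at least two $(-1)$-curves, counted with multiplicity. As $D$ is nef, one of them satisfies $D\cdot C\le m/2$.

Contract that curve. The image of $D$ is still nef and has degree $m$ on the fibres, so we can repeat the step until no fibre is reducible. We obtain $X\to\mathbb F_a$ with $k_i\le m/2$ for all $i\ge1$.

(B) If $a\ge2$, then $b=k_0+am/2\ge m$. If $a=0$, then $b$ is the degree of $D$ on the other ruling, so $b\ge m$ by the choice of $m$.

If $a=1$, pass to the plane model. Multiplicities do not increase on passing to infinitely near points, so the largest of $k_0,\dots,k_N$ is attained at an actual point $p_j$ of $\mathbb P^2$. The lines through $p_j$ define a ruling of $X$ on which $D$ has degree $m+k_0-k_j$. This degree is at least $m$, so $k\le k_j\le k_0$.

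(C) By (A) and (B), both $m$ and $b$ are at least $2k$; when $a=1$, use $b=k_0+m/2$. At $t=k$ the sum in (4) is nonnegative, so
$$L(k)\ge2(m-k)(b-k)-2k^2\ge0. \qquad\blacksquare$$

### 2.3. Conclusion

Put $n=\mu+1$. Hypothesis (1) implies $r>g$. By (3), (2) and (1),
$$L(n)+2n^2\le(\mu+2)g+2\mu^2+3\mu-\mu r<0. \tag{5}$$

If $X=\mathbb P^2$ and $D$ has degree $\delta$, then (5) reads $(\delta-n)(\delta-2n)<0$. So $\delta\le2\mu+1$, and (i) holds with no base points.

Otherwise take the model of Lemma 3. Since $L(k)\ge0>L(n)$ and $L$ is decreasing, we have $k<n$. The sum in (4) is therefore nonnegative at $t=n$, and (5) gives
$$(m-n)(b-n)<0 .$$

If $m<n$, then (ii) holds by (A).

If not, then $b<n<m$. By (B), $a=1$ and $k_0$ is the largest multiplicity of the plane model. Moreover $m+2k_0=2b<2n$, that is,
$$m+2k_0\le2\mu+1 .$$
So the plane model has degree $m+k_0\le2\mu+1$. Since $m\ge\mu+2$, we also get $k_0\le\lfloor(\mu-1)/2\rfloor=\lceil\mu/2\rceil-1$. Thus (i) holds. $\blacksquare$

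## 3. The multiplicity $\mu/2$ cannot be avoided

**Proposition 4.** *Let $\mu=2s$ with $s\ge1$. There is a pair $(X,D)$ satisfying all the hypotheses of [CC, Theorem 1.3] such that:*

- *$D$ has no plane model of degree at most $2\mu+1$;*
- *every birational transform of $|D|$ into a system of $m$-secant curves on some $\mathbb F_a$, with $m\le\mu$, has a base point of multiplicity at least $s$.*

*Proof.* Let $X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at one point. Let $S,F$ be the classes of the two rulings, let $A$ be the exceptional curve, and let $B=F-A$ be the other component of the fibre containing $A$. For a large integer $b$, consider the class
$$\mu S+bF-sA=s(S+F-A)+sS+(b-s)F. \tag{6}$$
The base point free systems $|S+F-A|$, $|S|$ and $|F|$ together embed $X$ in $\mathbb P^2\times\mathbb P^1\times\mathbb P^1$, so this class is very ample. Let $D$ be a smooth member. The pair is then minimal, and $|D|$ is not composed with an involution. We have
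$$g=(\mu-1)(b-1)-\binom s2,\qquad r\ge(\mu+1)(b+1)-1-\binom{s+1}2 .$$
Thus $\mu r-(\mu+2)g\ge 2b-c$, where $c$ depends only on $\mu$. For large $b$ the numerical hypothesis of [CC] holds, and $g$ exceeds the genus of any plane curve of degree at most $2\mu+1$.

Suppose that a birational map $X\dashrightarrow\mathbb F_a$ transforms $|D|$ into a system of $m$-secant curves with $m\le\mu$. Resolve it by birational morphisms $u:Z\to X$ and $v:Z\to\mathbb F_a$. Let $F'\subset X$ be the proper transform of a general fibre of $\mathbb F_a$. By (6),
$$\mu\ge m=D\cdot F'\ge(b-s)\,F\cdot F' .$$
For $b>3s$ this forces $F\cdot F'=0$, so the two rulings of $Z$ have the same fibres.

The fibres of $\mathbb F_a$ are irreducible, so $v$ contracts the proper transform $C$ of one of $A,B$ to a point $p$. Let $E_p$ be the total transform on $Z$ of the exceptional curve over $p$. It contains $C$. Since $u^*D$ is base point free and $D\cdot A=D\cdot B=s$, the transformed system has multiplicity
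$$u^*D\cdot E_p\ge u^*D\cdot C=s$$
at $p$. $\blacksquare$

For $\mu=2$, the example is a system of hyperelliptic curves with one simple base point.

## 4. Proof of Theorem 2

We use the following classical facts.

- A surface whose plurigenera all vanish is birationally ruled (Enriques; [B, Chapter VI]).
- The group $\operatorname{Aut}\mathbb F_a$ has dimension $\max(6,a+5)$.
- For $g\ge5$, the hyperelliptic and trigonal loci in $\mathcal M_g$ are irreducible, of dimensions $2g-1$ and $2g+1$ (see [AC]).

### Parts (a) and (b)

Contracting a $(-1)$-curve $C$ with $D\cdot C\le1$ maps the smooth irreducible members of $|D|$ isomorphically onto their images, and so does not decrease $\nu$. We may therefore assume that
$$D\cdot C\ge2\quad\text{for every $(-1)$-curve } C. \tag{7}$$
Suppose that $\nu\ge2g+1$. We prove the following.

> **Claim.** Either $3\nu\le5g+15$, or $D$ is a $3$-secant curve on $X\cong\mathbb F_0$ or $\mathbb F_1$ and $\nu=2g+1$.

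The first alternative gives $\nu<2g+2$ for $g\ge10$, and is impossible for $g\ge13$. So the Claim implies (a) and (b). The density statement follows from the irreducibility and the dimension of the trigonal locus.

*Step 1: $X$ is rational.* Since $r\ge\nu\ge2g+1$, Section 2.1 applies and gives $e\ge g+2$. As $D$ is nef and $K\cdot D<0$, all plurigenera vanish.

If $X$ were irrational, it would map onto a curve $\Gamma$ of positive genus with all fibre components rational. The smooth irreducible members of $|D|$ would be covers of $\Gamma$ of a fixed degree. By Riemann–Hurwitz they would have at most $2g-2$ branch points. There are only finitely many such covers with a given branch set, so $\nu\le2g-2$, a contradiction.

*Step 2: the plane.* Let $X=\mathbb P^2$ and $\deg D=\delta$. The group $\mathrm{PGL}_3$ acts on smooth curves of degree $\delta\ge4$ with finite stabilizers, so $\nu\le\delta(\delta+3)/2-8$. Hence
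$$5g+15-3\nu\ge(\delta-6)^2+8>0 .$$

From now on $X\not\cong\mathbb P^2$, and we use the model of Lemma 3. We have $m\ge3$, since otherwise the curves would be rational or hyperelliptic and $\nu\le2g-1$.

*Step 3: all base points are double.* Each $E_i$ with $i\ge1$ contains a $(-1)$-curve of $X$, so $k_i\ge2$ by (7). For the same reason, $k_0\ge2$ if $a=1$. On the other hand,
$$L(3)=2g-2-2e<0\le L(k),$$
so $k<3$. Thus $k_1=\dots=k_N=2$.

*Step 4: automorphisms.* Start with the identity component of $\operatorname{Aut}\mathbb F_a$. At each blow-up, pass to the identity component of the stabilizer of the centre. This subgroup has codimension at most $2$ and lifts to the blow-up. We obtain a connected group $G\subset\operatorname{Aut}X$ with
$$\dim G\ge\max(6,a+5)-2N .$$
Being connected, $G$ preserves $|D|$ and $|F|$.

An element of $G$ that fixes a smooth irreducible member of $|D|$ pointwise preserves every fibre and fixes $m\ge3$ points of a general fibre. It is therefore the identity. Since curves of genus at least $2$ have finite automorphism groups, such a member has finite stabilizer. Consequently
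$$\nu\le r-\dim G .$$

*Step 5: the count.* If $m=3$, then $N=0$ by (A) and Step 3, so $X=\mathbb F_a$. Identity (4) at $t=3$ gives $e=g+8$, and hence $r=2g+7$. Therefore
$$2g+1\le\nu\le2g+7-\max(6,a+5).$$
This forces $a\le1$ and $\nu=2g+1$.

If $m\ge4$, then $b\ge4$: by (B), either $b\ge m$, or $a=1$ and $b=k_0+m/2\ge4$. Identity (4) at $t=4$ gives $2g+30-3e\ge4N$. By (2),
$$3r\le5g+27-4N .$$
Since $3\dim G\ge2\dim G\ge12-4N$, we obtain $3\nu\le5g+15$. This proves the Claim.

### Part (c)

This part is classical and goes back to Maroni; we recall the argument, as in [CC].

Let $X=\mathbb F_a$ with $a\le1$, and let $D=3S+bF$. Identity (4) at $t=1$ gives $b=g/2+1$. For a given $g\ge10$, choose $a\equiv g\pmod 2$. This class is then integral and has positive degree on $E_0$ and $F$, so it is very ample. The required curves therefore exist. As in Step 5, $r=2g+7$.

The class $K+D=S+(b-2)F$ embeds $X$ as a rational normal scroll in $\mathbb P^{g-1}$. It embeds each smooth $C\in|D|$ canonically, because $H^0(K)=H^1(K)=0$.

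The scroll is cut out by quadrics, and every quadric containing $C$ contains the lines of the ruling, which are trisecant to $C$. So $X$ is the intersection of the quadrics containing $C$. An isomorphism between two smooth members of $|D|$ is induced by a projectivity of $\mathbb P^{g-1}$, and this projectivity must then preserve $X$.

The fibres of the moduli map thus have dimension at most $\dim\operatorname{Aut}X=6$. Hence $\nu\ge2g+1$, and equality holds by (a). $\blacksquare$

**Remark.** Under (7), the proof shows that for $g\ge13$ we have $\nu=2g+1$ exactly when $X$ is $\mathbb F_0$ or $\mathbb F_1$ and $D$ is $3$-secant. Minimality in the sense of [CC] is not enough for this conclusion. Take $(\mathbb F_0,D)$ as in (c), blow up a point of $D$, and replace $D$ by its proper transform. The three $(-1)$-curves have degrees $1$, $2$ and $b-1$, so the new pair is minimal. It still has $\nu=2g+1$, because $\mathrm{PGL}_2\times\mathrm{PGL}_2$ can move any member of the original system through the chosen point.
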